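\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EK}{\mathbf{E}_K}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Geodesic Paths in the Space of Images are Diffeomorphic\\ for Every Sobolev Order $m>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of image metamorphosis rests on an $H^m$ dissipation of order $m>1+\frac d2$, which makes every velocity field Lipschitz. Computations commonly use $m=2$, which is too low in two and in three dimensions. We show that the hypothesis is unnecessary. For every $m>1$ and in every dimension, any two bounded images are joined by a geodesic, and the flow of every geodesic consists of $C^{1,\alpha}$ diffeomorphisms. The bounds depend on the images only through their supremum norm. Geodesics between smooth images are smooth. The result fails at $m=1$. If in addition $m>\frac d2$, we prove the analogous statement for the variational time discretization, with no determinant barrier and no invertibility constraint: for small time steps, discrete geodesics exist, never fold, and converge to a continuous geodesic. The proofs compare a geodesic with a path whose image is erased in a thin tube around a particle trajectory.
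\end{abstract}

\section{Introduction}
A Riemannian metric on a space of images provides distances, interpolations and averages, and this point of view underlies much of computational anatomy \cite{DGM98,Tr98,BMTY05}. The metrics in use measure the viscous dissipation of a flow. The flow of a shortest path then serves as a point correspondence between two images, so it must neither tear nor fold the image domain $D$. In this paper we determine how much regularization the metamorphosis model needs to guarantee this.

\paragraph{Flow of diffeomorphisms}
Dupuis, Grenander and Miller \cite{DGM98} and Trouv\'e \cite{Tr98} secure invertibility by choosing a space $V$ of velocity fields that embeds into $C^1$. For $V\subset H^m(D,\R^d)$ this means $m>1+\frac d2$. In that range Bruveris and Vialard \cite{BV17} proved completeness of the diffeomorphism group and existence of minimizing geodesics. Below it, flows do degenerate. Contracting a ball of radius $r$ at unit rate dissipates an energy of order $r^{d+2-2m}$, so for $m<1+\frac d2$ a ball can be crushed to a point along a path of finite length. For $m=2$ and $d\ge3$, smooth solutions of the geodesic equation break down in finite time \cite{BPV}.

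\paragraph{Metamorphosis}
The model of Miller, Trouv\'e and Younes \cite{MY01,TY05a,TY05b} also lets the intensity $u$ vary along trajectories. Its path energy is
\begin{equation}\label{eq:energy}
\E[u,v,z]=\int_0^1\|v\|_V^2+\frac1\delta\|z\|_{L^2(D)}^2\d t,\qquad z=\partial_tu+v\cdot\nabla u .
\end{equation}
Trouv\'e and Younes \cite{TY05a} proved that geodesics exist. Berkels, Effland and Rumpf \cite{BER15} introduced a variational time discretization and proved its $\Gamma$-convergence; see \cite{ERS18,ENR20} for later developments. These results assume the embedding into $C^1$, and the discrete ones also impose a barrier or a constraint on the Jacobian determinant.

\paragraph{Models of low order}
Practice departs from these assumptions. The algorithm of Beg et al.\ \cite{BMTY05} uses a second order norm. Most experiments in \cite{BER15} use a second order model without barrier, which its authors point out is not covered by their theory. Mang and Biros \cite{MB16} use similarly low orders and leave their sufficiency open. Analytical work on rough velocity fields puts the missing control of $\div v$ or $Dv$ into the functional or the admissible set \cite{JU19,HC25}. For first order metrics in one dimension, optimal matchings are homeomorphisms under suitable conditions \cite{TY00} and can be singular otherwise \cite{Yo18}. We know of no regularity theorem for optimal paths with $m\le1+\frac d2$ and $d\ge2$.

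\paragraph{Results}
We show that for metamorphosis between bounded images the correct threshold is $m>1$, independently of the dimension. Paths of finite energy may collapse, but minimizers never do.
\begin{itemize}
\item[-] The flow of every geodesic consists of $C^{1,\alpha}$ diffeomorphisms (Theorem \ref{thm:main}). The images need only be bounded and measurable, and there is no smallness assumption.
\item[-] Geodesics between smooth images are smooth (Theorem \ref{thm:smooth}). Thus the Hopf--Rinow property holds in the smooth category, although the metric is weak.
\item[-] At $m=1$ these statements fail, even for constant images (Proposition \ref{prop:sharp}).
\item[-] For $m>\max\{1,\frac d2\}$ and small time steps, discrete geodesics without barrier exist, are uniformly diffeomorphic and converge (Theorems \ref{thm:discrete} and \ref{thm:conv}). This covers the second order model of \cite{BER15} for $d=2,3$.
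\end{itemize}

The reason is a comparison of two costs. Distorting a ball of radius $r$ by an amount of order one costs $r^{d+2-2m}$. Fading the image to zero in that ball and restoring it later costs $r^d$, and where the image is zero the velocity can be changed freely. Fading is cheaper at small scales precisely if $m>1$. Hence the velocity of a geodesic is an almost minimizer of the dissipation. We exploit this by comparison with local minimizers, in the tradition of Campanato \cite{Ca63} and Giaquinta and Giusti \cite{GG83}. We work on balls that move with a mollified flow, a device known from fluid mechanics \cite{CV10,Va10}.

\section{The path energy and existence of geodesics}
Let $d,n\ge1$ and $\delta,\gamma,\lambda,\mu>0$. The Hilbert space $V$ of velocity fields is one of the following.
\begin{itemize}
\item[(V1)] $D=\R^d/\mathbb Z^d$, $m>1$ is real, $V=H^m(D,\R^d)$, and $\|v\|_V^2=\langle(1-\gamma\Delta)^mv,v\rangle$.
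\item[(V2)] $D$ is a bounded smooth domain, $m\ge2$ is an integer, $V=H^m\cap H^1_0(D,\R^d)$, and
\[
\|v\|_V^2=\int_D\tfrac\lambda2(\tr\varepsilon[v])^2+\mu\tr(\varepsilon[v]^2)+\gamma|D^mv|^2\d x,\qquad \varepsilon[v]=\tfrac12(Dv+Dv^T).
\]
\item[(V3)] $D$ is a rectangular box, $m=2$, $V=H^2\cap H^1_0(D,\R^d)$, and $\|v\|_V^2=\int_D|Dv|^2+\gamma|\Delta v|^2\d x$.
\end{itemize}
The last two are the full and the simplified dissipation of \cite{BER15}. In each case $\|\cdot\|_V$ is equivalent to the $H^m$ norm, and fields that are smooth on $\bar D$ are dense. Images and velocities are regarded as functions on $\R^d$, periodic in case (V1) and extended by zero otherwise. We fix images
\[
u_A,u_B\in L^\infty(D,\R^n),\qquad |u_A|,|u_B|\le M .
\]

\begin{definition}
A \emph{path} from $u_A$ to $u_B$ is a triple $(u,v,z)$ with $u,z\in L^2((0,1)\times D,\R^n)$ and $v\in L^2((0,1),V)$ such that
\begin{equation}\label{eq:weak}
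\int_Du_B\,\eta(1)-u_A\,\eta(0)\d x=\int_0^1\!\!\int_Dz\eta+u\,\big(\partial_t\eta+\div(\eta v)\big)\d x\d t
\end{equation}
for all $\eta\in C^\infty([0,1]\times\bar D)$. A \emph{geodesic} is a path that minimizes \eqref{eq:energy} among all paths with the same end points.
\end{definition}

This is the weak material derivative of \cite{TY05a}; by Hardy's inequality it makes no difference whether $\eta$ vanishes near $\partial D$. The definition does not presuppose a flow. If $u$ is bounded, \eqref{eq:weak} extends by density to $\eta\in H^1((0,1)\times D)$.

We call a measurable map $\psi:[0,1]\times D\to D$ a \emph{regular flow} of $v$ if $\psi_t(x)=x+\int_0^tv(s,\psi_s(x))\d s$ for a.e.\ $x$ and all $t$, and if $|\psi_t^{-1}(A)|\le C|A|$ for some $C$, all $t$ and all Borel sets $A$. Let $\omega_h$ be a standard mollifier supported in $B_h(0)$, and write $f_h=f*\omega_h$ for convolution in space.

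\begin{lemma}\label{lem:DL}
Let $(u,v,z)$ be a path. Then $z^h:=\partial_tu_h+v\cdot\nabla u_h$ converges to $z$ in $L^1$, and in $L^2$ if $u$ is bounded. Moreover:
\begin{itemize}
\item[(a)] If $F\in C^1$ and $F$, $DF$ are bounded, then $(F(u),v,DF(u)z)$ is a path from $F(u_A)$ to $F(u_B)$.
\item[(b)] If $\psi$ is a regular flow of $v$, then $u(t)\circ\psi_t=u_A+\int_0^tz(s)\circ\psi_s\d s$ a.e., and at $t=1$ the right-hand side equals $u_B\circ\psi_1$.
\end{itemize}
Only $v\in L^2((0,1),H^1(\R^d))$, or its periodic analogue, is needed here.
\end{lemma}
\begin{proof}
By \eqref{eq:weak}, $u_h$ is absolutely continuous in time with values in $C^1$, and its end points are $(u_A)_h$ and $(u_B)_h$. The commutator lemma \cite[Lemma II.1]{DL89} states that $v\cdot\nabla u_h-(v\cdot\nabla u)_h\to0$ in $L^1$ for $v\in H^1$, $u\in L^2$, and in $L^2$ for $u\in L^\infty$. The respective norm is at most $C\|v\|_{H^1}$ times that of $u$. Dominated convergence in time gives the first claim. For (a), apply the chain rule to $F(u_h)$ and let $h\to0$. For (b), integrate $z^h$ along $t\mapsto\psi_t(x)$ and note that composition with $\psi$ preserves $L^1$ convergence.
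\end{proof}

\begin{proposition}[Existence of geodesics]\label{prop:exist}
There is a geodesic from $u_A$ to $u_B$, and its energy is at most $4M^2|D|/\delta$. Every geodesic has the same velocity as a geodesic with $|u|\le2M$.
\end{proposition}
\begin{proof}
The linear blend with $v=0$ gives the energy bound. Let $F:\R^n\to\R^n$ be $C^1$ and $1$-Lipschitz, with $|F|\le2M$ and $F(p)=p$ for $|p|\le M$. By Lemma \ref{lem:DL}(a), replacing $u$ by $F(u)$ keeps $v$ and the end points and does not increase the energy. This proves the last claim and provides a minimizing sequence with $|u^i|\le2M$.

After passing to a subsequence, $(u^i,v^i,z^i)$ converges weakly to some $(u,v,z)$. We pass to the limit in the product as in \cite[Lemma 5.1]{Li98}. For smooth $\eta(x)$, the functions $t\mapsto\int_Du^i\eta\d x$ are bounded in $H^1(0,1)$. So we may assume $u^i(t)\rightharpoonup u(t)$ in $L^2(D)$ for every $t$. Since $m>1$, the space $L^2(D)$ embeds compactly into $H^{m-1}(D)^*$, and $u^i\to u$ strongly in $L^2((0,1),H^{m-1}(D)^*)$. On the other hand, $\div(\eta v^i)$ converges weakly in $L^2((0,1),H^{m-1}(D))$. Hence the limit satisfies \eqref{eq:weak}, and it is a geodesic by lower semicontinuity.
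\end{proof}

\section{Local estimates for the velocity field}
This section concerns a single field $v\in V$. Let $V_{x,\rho}$ be the closed subspace of fields that vanish outside $B_\rho(x)$, and let $P_{x,\rho}$ be the $V$-orthogonal projection onto it. Subtracting $P_{x,\rho}v$ is the best way to lower $\|v\|_V$ inside this ball. We measure the gain by
\[
N_\rho(v,x)=\rho^{-d/2}\|P_{x,\rho}v\|_V .
\]
This function of $(v,x)$ is upper semicontinuous, hence Borel. We consider radii $\rho\le r_*$, where $r_*\le\frac1{16}$ is a small constant depending on $D$.

For $w\in V_{x,\rho}$ we have $\|w\|_{L^2}\le C\rho\|Dw\|_{L^2}$. Together with the interpolation inequality $\|Dw\|_{L^2}\le C\|w\|_{L^2}^{1-1/m}\|w\|_V^{1/m}$ and its analogue for $\|w\|_{L^\infty}$, this gives
\begin{equation}\label{eq:poincare}
\|w\|_{L^2}+\rho\|Dw\|_{L^2}\le C\rho^m\|w\|_V,\qquad \|w\|_{L^\infty}\le C\rho^{m-d/2}\|w\|_V\quad\text{if }m>\tfrac d2 .
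\end{equation}

\begin{lemma}\label{lem:elliptic}
Let $y\in\bar D$ and $\rho\le r_*$. If $g\in V$ is orthogonal to $V_{y,\rho}$, then $g$ is $C^2$ near $y$ in $\bar D$, and
\[
|D^kg(y)|\le C\rho^{-k-d/2}\big(\|g\|_{L^2}+\rho^m\|g\|_V\big),\qquad k=1,2 .
\]
\end{lemma}
\begin{proof}
In case (V2), $g$ solves a homogeneous coercive variational problem in $D\cap B_\rho(y)$, whose components are coupled only in terms of lower order. By the classical interior and boundary regularity theory \cite{Ag65}, $g$ is smooth there and
\[
\rho^k|D^kg(y)|\le C\rho^{-d/2}\sum_{j\le m}\rho^j\|D^jg\|_{L^2(D\cap B_\rho(y))} .
\]
The constant is uniform because rescaling to unit size shrinks the lower order terms and flattens the boundary. Interpolation gives the claim.

In case (V3), extend $g$ by odd reflection across the faces. The antisymmetrization of a test function supported in $B_\rho(y)$, restricted to $D$, lies in $V_{y,\rho}$. So the extension solves $\gamma\Delta^2g-\Delta g=0$ in $B_\rho(y)$, and the interior estimate applies.

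In case (V1), the distribution $f=(1-\gamma\Delta)^mg$ vanishes in $B_\rho(y)$, and $\|f\|_{H^{-m}}\le C\|g\|_V$. Use a Littlewood--Paley decomposition. By Bernstein's inequality, the frequencies up to $1/\rho$ contribute at most $C\rho^{-k-d/2}\|g\|_{L^2}$. The block of frequency $R=2^j/\rho$, $j\ge1$, contributes $\langle f,\Gamma_R(y-\cdot)\rangle$, where the kernel satisfies
\[
|D^l\Gamma_R(x)|\le C_{l,q}R^{d+k+l-2m}\big(1+R\operatorname{dist}(x,\mathbb Z^d)\big)^{-q}\qquad\text{for all }l,q .
\]
We may multiply $\Gamma_R$ by a cutoff that vanishes on $B_{\rho/4}(0)$ and equals one outside $B_{\rho/2}(0)$. The product has $H^m$ norm at most $C_qR^{k+d/2-m}(R\rho)^{-q}$ for every $q$. The sum over $j$ is therefore at most $C\rho^{m-k-d/2}\|g\|_V$. These bounds are locally uniform near $y$.
\end{proof}

From now on, radii in sums and suprema are \emph{dyadic}, that is, they belong to $2^{\mathbb Z}$. We fix a dyadic $r_0\le r_*$, to be chosen later. Constants $C$ are independent of $r_0$, whereas $C_0$ may depend on it. Set
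\[
G_r(v,x)=r^{-d/2}\|Dv\|_{L^2(B_r(x))},\qquad H_r(v,x)=r^{-1}\sup_{|y-x|\le r}|v(y)-v(x)| .
\]

\begin{lemma}\label{lem:potential}
For $v\in V$, $x\in\R^d$ and dyadic $r$,
\begin{equation}\label{eq:potential}
G_r(v,x)\le C_0\|v\|_V+C\sum_{2r\le\rho\le r_0}\rho^{m-1}N_\rho(v,x).
\end{equation}
If $m>\frac d2$, the same bound holds for $H_r(v,x)$. If $x\in\bar D$, $r\le r_0/4$, and $A_r$ is the mean of $Dv$ over $D\cap B_r(x)$, then
\begin{equation}\label{eq:osc}
r^{-d}\int_{D\cap B_r(x)}|Dv-A_r|\d y\le C_0\,r\,\|v\|_V+C\,r\sum_{4r\le\rho\le r_0}\rho^{m-2}N_\rho(v,x).
\end{equation}
\end{lemma}
\begin{proof}
For $r\ge r_0$ the first two claims are trivial. Otherwise, abbreviate $P_\rho=P_{x,\rho}$ and write $v=g+P_{2r}v$ with
\[
g=(v-P_{r_0}v)+\sum_{4r\le\rho\le r_0}(P_\rho v-P_{\rho/2}v).
\]
Let $y\in\bar D\cap B_r(x)$. The first term is orthogonal to $V_{y,r_0/2}$. The term with index $\rho$ lies in $V_{x,\rho}$, has norm at most $\rho^{d/2}N_\rho$, and is orthogonal to $V_{y,\rho/4}\subset V_{x,\rho/2}$. Lemma \ref{lem:elliptic} and \eqref{eq:poincare} give
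\[
|D^kg(y)|\le C_0\|v\|_V+C\sum_{4r\le\rho\le r_0}\rho^{m-k}N_\rho,\qquad k=1,2 .
\]
For the remainder $w=P_{2r}v$, \eqref{eq:poincare} bounds $r^{-d/2}\|Dw\|_{L^2}$ by $Cr^{m-1}N_{2r}$. The same bound holds for $r^{-1}\|w\|_{L^\infty}$ if $m>\frac d2$. Taking $k=1$ proves the first two claims. For \eqref{eq:osc}, use this decomposition at radius $2r$ with $k=2$. Here we use that two points of $D\cap B_r(x)$ are joined in $D\cap B_{2r}(x)$ by a curve of length at most $Cr$.
\end{proof}

\section{Regularity of geodesic paths}
We can now state the main result.

\begin{theorem}[Diffeomorphism property]\label{thm:main}
Let $m>1$ and $0<\alpha<\min\{1,m-1\}$, and let $(u,v,z)$ be any geodesic from $u_A$ to $u_B$. Then $v$ has a regular flow $\psi$, which is unique up to null sets. The maps $\psi_t$ are diffeomorphisms of $\bar D$, they depend continuously on $t\in[0,1]$ in $C^{1,\alpha}(\bar D)$, and
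\[
\|\psi_t-\Id\|_{C^{1,\alpha}(\bar D)}+\|\psi_t^{-1}-\Id\|_{C^{1,\alpha}(\bar D)}\le C(V,\delta,M,\alpha).
\]
With $J_t=\det D\psi_t$, $a_t=\int_0^tJ_s^{-1}\d s\big/\int_0^1J_s^{-1}\d s$ and $b=u_B\circ\psi_1-u_A$, we have
\begin{equation}\label{eq:rep}
u(t)\circ\psi_t=u_A+a_t\,b,\qquad z(t)\circ\psi_t=\partial_ta_t\,b .
\end{equation}
If $m>\frac d2$, the equation $\dot X=v(t,X)$ has exactly one solution through every point.
\end{theorem}

For $m>1+\frac d2$, formula \eqref{eq:rep} is due to Trouv\'e and Younes \cite{TY05a}. The proof has the following parts.
\begin{itemize}
\item[(i)] {\it Comparison in a moving tube.} Erasing the image around a trajectory of the mollified velocity bounds $N_\rho$ in terms of $Dv$.
\item[(ii)] {\it Uniform bounds for the mollified flows.} Conversely, Lemma \ref{lem:potential} bounds $Dv$ in terms of $\sum\rho^{m-1}N_\rho$. Since $m>1$, the two estimates close.
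\item[(iii)] {\it The limit flow and its H\"older regularity.} This follows from \eqref{eq:osc}.
\item[(iv)] {\it Representation and uniqueness.}
\end{itemize}

We begin with two lemmas. The first is the only place in the a priori estimate where minimality enters.

\begin{lemma}[Erasing the image]\label{lem:erase}
Let $(u,v,z)$ be a geodesic with $|u|\le2M$. Let $\zeta\in H^1((0,1)\times D)$ take values in $[0,1]$, have bounded spatial gradient, and vanish at $t=0$ and $t=1$. If $w\in L^2((0,1),V)$ vanishes a.e.\ outside $\{\zeta=1\}$, then
\[
\int_0^1\|v\|_V^2-\|v-w\|_V^2\d t\le\frac{16M^2}\delta\int_0^1\!\!\int_D|\partial_t\zeta+v\cdot\nabla\zeta|^2\d x\d t .
\]
\end{lemma}
\begin{proof}
Put $\dot\zeta=\partial_t\zeta+v\cdot\nabla\zeta$ and
\[
\tilde u=(1-\zeta^2)u,\qquad\tilde z=(1-\zeta^2)z-2\zeta\dot\zeta u .
\]
Testing \eqref{eq:weak} with $(1-\zeta^2)\eta$ shows that $(\tilde u,v,\tilde z)$ is a path from $u_A$ to $u_B$. We have $\tilde u=0$ on $\{\zeta=1\}$, and $\div(\eta w)=0$ a.e.\ elsewhere. Hence $(\tilde u,v-w,\tilde z)$ is such a path too. Convexity with weights $1-\zeta^2$ and $\zeta^2$ gives
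\[
|\tilde z|^2\le(1-\zeta^2)|z|^2+4|u|^2\dot\zeta^2 .
\]
Comparing the energies proves the claim.
\end{proof}

The end images cannot be erased, so the estimate degenerates near $t=0$ and $t=1$. A weight compensates for this. Fix $\sigma$ and $\beta$ with
\[
0<\sigma<\min\{m-1-\alpha,\tfrac d2\},\qquad\beta=1-\frac{2\sigma}d\in(0,1),
\]
and set $\|f\|_\beta^2=\int_0^1\min\{t,1-t\}^\beta f(t)^2\d t$. Because $\beta<1$, we have $\|f\|_{L^1(0,1)}\le C\|f\|_\beta$. In the rest of the paper, constants may also depend on $\delta$, $M$ and $\sigma$.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $e$, $\Lambda$ and $N_\rho$ (for dyadic $r\le\rho\le r_0$) be non-negative measurable functions on $(0,1)$ with $\|e\|_{L^2}\le C$ and $N_\rho\le\rho^{-d/2}e$. Assume that
\begin{align}
\Lambda&\le C_0\,e+C\sum_{r\le\rho\le r_0}\rho^{m-1}N_\rho,\label{eq:A1}\\
\int_s^{1-s}N_\rho^2\d t&\le\frac Cs+C\int_{s/2}^{1-s/2}\Lambda^2\d t\qquad\text{for }0<s<\tfrac12 .\label{eq:A2}
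\end{align}
If $r_0$ is small enough, depending only on $C,m,d,\sigma$, then $\|\Lambda\|_\beta\le C_1$ and $\|N_\rho\|_\beta\le C_1\rho^{-\sigma}$, with $C_1$ independent of $r$.
\end{lemma}
\begin{proof}
By Fubini's theorem, $\|N_\rho\|_\beta^2=\int_0^{1/2}\beta s^{\beta-1}\int_s^{1-s}N_\rho^2\d t\d s$. For $s\le\rho^d$ we bound the inner integral by $C\rho^{-d}$, and for $s>\rho^d$ we use \eqref{eq:A2}. This yields
\[
\|N_\rho\|_\beta^2\le C\rho^{-d(1-\beta)}+C\|\Lambda\|_\beta^2=C\rho^{-2\sigma}+C\|\Lambda\|_\beta^2 .
\]
Inserting this into \eqref{eq:A1} gives
\[
\|\Lambda\|_\beta\le CC_0+C\sum_{\rho\le r_0}\rho^{m-1-\sigma}+Cr_0^{m-1}\|\Lambda\|_\beta .
\]
The series converges. Moreover $\|\Lambda\|_\beta<\infty$, since the sum in \eqref{eq:A1} is finite. For small $r_0$ the last term can be absorbed.
\end{proof}

We use two cutoff functions. The function $\chi:\R^d\to[0,1]$ is $1$-Lipschitz, equals one on $B_2(0)$ and vanishes outside $B_3(0)$. For $0<s<\frac12$, the function $\theta=\theta_s$ on $[0,1]$ equals one on $[s,1-s]$, vanishes outside $(\frac s2,1-\frac s2)$ and is affine in between. Thus $\int_0^1\dot\theta^2\d t=4/s$. On the torus, spatial cutoffs are periodized.

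\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i)--(iii) concern only $v$. By Proposition \ref{prop:exist} we may assume $|u|\le2M$ there.

\medskip
{\it (i) Comparison in a moving tube.}
Fix a dyadic $h\le r_0/2$ and let $\psi^h$ be the classical flow of $v_h$ on $\R^d$. Fix $x\in\R^d$ and set
\[
X(t)=\psi^h_t(x),\qquad\Lambda(t)=\sup_{r\ge h}G_r(v(t),X(t)),\qquad N_\rho(t)=N_\rho(v(t),X(t)).
\]
Let $\bar v_r$ be the mean of $v(t)$ over $B_r(X(t))$. Poincar\'e's inequality gives $|\dot X-\bar v_h|\le Ch\Lambda$ and $|\bar v_r-\bar v_{2r}|\le Cr\Lambda$ for $r\ge h$. Summing over the dyadic scales, we obtain for $2h\le\rho\le r_0$
\begin{equation}\label{eq:relative}
\|v(t)-\dot X(t)\|_{L^2(B_{4\rho}(X(t)))}\le C\rho^{1+d/2}\Lambda(t).
\end{equation}
Take $\zeta(t,y)=\theta(t)\chi((y-X(t))/\rho)$. Then
\[
\partial_t\zeta+v\cdot\nabla\zeta=\dot\theta\chi+\rho^{-1}\theta\,\nabla\chi\cdot(v-\dot X),
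\]
and \eqref{eq:relative} implies $\int_D|\partial_t\zeta+v\cdot\nabla\zeta|^2\d y\le C\rho^d(\dot\theta^2+\theta^2\Lambda^2)$.

Choose a step function $Y$ with $|Y-X|\le\rho/2$. Let $w(t)=P_{Y(t),3\rho/2}v(t)$ for $s<t<1-s$, and $w(t)=0$ otherwise. This field is measurable and vanishes outside $\{\zeta=1\}$. Since $B_\rho(X)\subset B_{3\rho/2}(Y)$, we have
\[
\|v\|_V^2-\|v-w\|_V^2=\|w\|_V^2\ge\rho^dN_\rho^2\qquad\text{on }(s,1-s).
\]
Lemma \ref{lem:erase} now gives \eqref{eq:A2}.

\medskip
{\it (ii) Uniform bounds for the mollified flows.}
By \eqref{eq:potential}, inequality \eqref{eq:A1} holds with $e=\|v\|_V$ and $r=2h$. We fix $r_0$ according to Lemma \ref{lem:absorb}, and for the rest of this proof let $C$ depend on it. Then
\begin{equation}\label{eq:uniform}
\|\Lambda\|_\beta\le C,\qquad\|N_\rho\|_\beta\le C\rho^{-\sigma}\quad(2h\le\rho\le r_0),
\end{equation}
uniformly in $h$ and $x$. Now $|Dv_h(t,X(t))|\le C\Lambda(t)$. By Gronwall's inequality, $D\psi^h_t$ and its inverse are bounded uniformly in $h$, $t$ and $x$. So the maps $\psi_t^h$ are uniformly bi-Lipschitz. Furthermore $|\dot X|\le C(\|v\|_V+\Lambda)$. Since $\min\{t,1-t\}^{-\beta}$ is integrable, \eqref{eq:uniform} shows that they are equicontinuous in time.

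\medskip
{\it (iii) The limit flow and its H\"older regularity.}
Along a subsequence, $\psi^h\to\psi$ uniformly, and the $\psi_t$ are uniformly bi-Lipschitz homeomorphisms of $\R^d$. They descend to the torus in case (V1). Otherwise they fix $\R^d\setminus D$ and hence map $D$ onto itself. The Jacobian bounds and the density of continuous functions in $L^2$ imply $v_h\circ\psi^h\to v\circ\psi$ in $L^2$. Hence $\psi$ is a regular flow of $v$. By the chain rule for $H^1$ functions and bi-Lipschitz maps,
\begin{equation}\label{eq:linear}
\partial_tD\psi_t(x)=A(t,x)D\psi_t(x)\quad\text{for a.e. }x,\qquad A(t,x)=Dv(t,\psi_t(x)).
\end{equation}
Once $|\psi^h-\psi|\le\rho$, we have $N_\rho(v,\psi_t(x))\le2^{d/2}N_{2\rho}(v,\psi^h_t(x))$. Thus \eqref{eq:uniform} implies
\begin{equation}\label{eq:Nlimit}
\int_0^1N_\rho(v(t),\psi_t(x))\d t\le C\rho^{-\sigma}\qquad\text{for all }x\text{ and all dyadic }\rho\le r_0 ,
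\end{equation}
the case $\rho=r_0$ being trivial.

Let $A_r(t,x)$ be the mean of $Dv(t)$ over $D\cap B_r(\psi_t(x))$. By \eqref{eq:osc} and \eqref{eq:Nlimit}, the mean oscillation of $Dv(t)$ on this set has time integral at most
\[
Cr+Cr\sum_{4r\le\rho\le r_0}\rho^{m-2-\sigma}\le Cr^\alpha .
\]
Consequently $\|A_r(\cdot,x)-A_{r/2}(\cdot,x)\|_{L^1(0,1)}\le Cr^\alpha$. For a.e.\ $x$, Lebesgue's differentiation theorem identifies the limit as $r\to0$ with $A(\cdot,x)$. If $|\psi_t(x)-\psi_t(y)|\le r$ for all $t$, then also $\|A_r(\cdot,y)-A_{2r}(\cdot,x)\|_{L^1}\le Cr^\alpha$. As $\psi_t$ is uniformly Lipschitz, we conclude that
\[
\|A(\cdot,x)\|_{L^1(0,1)}\le C,\qquad\|A(\cdot,x)-A(\cdot,y)\|_{L^1(0,1)}\le C|x-y|^\alpha
\]
for a.e.\ $x,y\in D$. So $x\mapsto A(\cdot,x)$ extends to a H\"older map from $\bar D$ to $L^1(0,1)$. Its range is compact and therefore equi-integrable. Gronwall's inequality in \eqref{eq:linear} shows that $D\psi_t$ is bounded in $C^{0,\alpha}(\bar D)$ and depends continuously on $t$ in $C^0(\bar D)$. Moreover,
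\begin{equation}\label{eq:J}
\log J_t=\int_0^t(\div v)(s)\circ\psi_s\d s
\end{equation}
is bounded, which gives the estimate for $\psi_t^{-1}$. Continuity in $C^{1,\alpha}$ follows by interpolation, since $\alpha$ can be increased slightly.

\medskip
{\it (iv) Representation and uniqueness.}
We return to the original geodesic. By Lemma \ref{lem:DL}(b), $U=u\circ\psi$ lies in $H^1((0,1),L^2(D))$, runs from $u_A$ to $u_B\circ\psi_1$, and satisfies $\partial_tU=z\circ\psi$. Conversely, every curve $U\in H^1((0,1),L^2(D))$ defines a path with velocity $v$. To see this, differentiate $\int_DU\,(\eta\circ\psi)\,J\d x$ in time and use \eqref{eq:J}. Therefore $U$ minimizes $\int_0^1\int_D|\partial_tU|^2J\d x\d t$ with fixed end points. It follows that $J\partial_tU$ is constant in time, which is \eqref{eq:rep}.

Let $\psi'$ be another regular flow and let $f$ be smooth. Lemma \ref{lem:DL}(b), applied to the path $(f\circ\psi^{-1},v,0)$, gives $f\circ\psi_t^{-1}\circ\psi_t'=f$ a.e. Hence $\psi'=\psi$.

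Finally, let $m>\frac d2$. Then $v_h\to v$ in $L^2((0,1),C^0)$, so $X=\psi_t(x)$ solves $\dot X=v(t,X)$ for every $x$. By Lemma \ref{lem:potential} and \eqref{eq:Nlimit}, the function $\Lambda^*(t)=\sup_rH_r(v(t),X(t))$ is integrable. Any other solution $Y$ satisfies $|\dot Y-\dot X|\le2\Lambda^*|Y-X|$. So it equals $X$ if the two meet at some time.
\end{proof}

\section{Smooth images and sharpness of the order}
With the flow under control, regularity of the images propagates to the whole geodesic.

\begin{theorem}[Smooth geodesics]\label{thm:smooth}
In cases (V1) and (V2), let $u_A,u_B\in C^\infty(\bar D,\R^n)$. Then every geodesic and its flow are $C^\infty$ on $[0,1]\times\bar D$, and
\begin{equation}\label{eq:EL}
\partial_tu+Du\,v=z,\qquad\partial_tz+\div(z\otimes v)=0,\qquad\langle v,w\rangle_V=-\frac1\delta\int_Dz\cdot Du\,w\d x\quad\text{for all }w\in V .
\end{equation}
\end{theorem}
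\begin{proof}
The function $b$ in \eqref{eq:rep} is Lipschitz, and $J$ and $1/J$ are bounded. Composition with bi-Lipschitz maps is bounded on $H^s$ for $0\le s\le1$. Hence, by \eqref{eq:J}, if $v\in L^2((0,1),H^{1+s})$ with $0<s\le1$, then $a_t$ and $\partial_ta_t$ are bounded in $H^s\cap L^\infty$ uniformly in $t$.

{\em Step 1.} We show that $v\in L^2((0,1),H^2)$. Only case (V1) with $m<2$ needs an argument. Suppose $v\in L^2((0,1),H^{1+s})$ with $0<s<1$. Mollify $a$ in space at a scale $h$, and define $u^h,z^h$ by \eqref{eq:rep} with $a_h$ in place of $a$. Since $a_h$ still runs from $0$ to $1$, the triple $(u^h,v,z^h)$ is a path from $u_A$ to $u_B$. With norms taken over $(0,1)\times D$, it satisfies
\[
\|z^h\|_{L^\infty}\le C,\quad\|z^h-z\|_{L^2}\le Ch^s,\quad\|Du^h\|_{L^2}\le Ch^{s-1},\quad\|Du^h\|_{L^\infty}\le Ch^{-1}.
\]
As $J\,(z\circ\psi)$ is constant in time, $z^h-z$ is orthogonal to $z$. Thus $\|z^h\|_{L^2}^2\le\|z\|_{L^2}^2+Ch^{2s}$.

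Let $w$ be the part of $v$ with spatial frequencies $\ge R$, and put $W^2=\int_0^1\|w\|_V^2\d t$. Then $\|w\|_{L^2}\le CR^{-m}W$. Comparison with the path $(u^h,v-w,z^h-Du^h\,w)$ gives
\[
W^2\le Ch^{2s}+Ch^{s-1}R^{-m}W+Ch^{-2}R^{-2m}W^2 .
\]
Choosing $h$ to be a large multiple of $R^{-m}$, we find $W\le CR^{-ms}$ for large $R$. Since $ms>s$, this implies $v\in L^2((0,1),H^{m+s})$. We have thus improved $s$ to $s+m-1$. Starting from $s=m-1$, finitely many repetitions reach $s\ge1$.

{\em Step 2.} By Step 1 and \eqref{eq:rep}, $u\in L^\infty((0,1),H^1)$ and $z$ is bounded. For smooth $w\in L^2((0,1),V)$ and $\tau\in\R$, the triple $(u,v+\tau w,z+\tau Du\,w)$ is a path. Differentiating its energy at $\tau=0$ gives the third equation in \eqref{eq:EL} for a.e.\ $t$.

{\em Step 3.} The solution operator $f\mapsto v$ of $\langle v,w\rangle_V=\int_Df\cdot w\d x$ gains $2m$ derivatives. This holds in the Bessel potential spaces over $L^p$, $2\le p<\infty$, and between H\"older spaces of non-integer order. In case (V1) it is a multiplier theorem. In case (V2) it follows from \cite{ADN}, because a coercive problem satisfies the complementing condition. All bounds below are uniform in $t$.

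If $Du\in L^p$, then $D^2v\in L^q$ for all finite $q$ with $\frac1q\ge\frac1p-\frac{2m-2}d$. By \eqref{eq:J} and \eqref{eq:rep}, $\nabla J\in L^q$ and then $Du\in L^q$. After finitely many steps $Du\in L^p$ for every finite $p$, and so $v\in C^s$ for some $s>2$. Next, if $v\in C^s$ with non-integer $s>2$, then $\psi,\psi^{-1}\in C^s$ and $u,z\in C^{s-1}$. Hence $v\in C^{s'}$ for every $s'<s+2m-2$. Iterating, all spatial derivatives are bounded.

In particular, $\psi$ is continuous in time with values in $C^\infty(\bar D)$. If it is $C^j$ in time, then so are $u$, $z$ and $v$, and therefore $\psi$ is $C^{j+1}$. This proves smoothness. The first two equations in \eqref{eq:EL} follow from \eqref{eq:rep}.
\end{proof}

The condition $m>1$ cannot be relaxed to $m\ge1$. The example below combines the spherical geometry of first order metrics, familiar in one dimension \cite{Le07,Yo18}, with Hashin's coated sphere construction \cite{Ha62}.

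\begin{proposition}[Failure at order one]\label{prop:sharp}
Let $n=1$, $u_A=0$ and $u_B=c$ with a constant $c>\kappa:=\pi\sqrt{\nu\delta}$.
\begin{itemize}
\item[(a)] Let $V=H^1_0(D,\R^d)$ carry the norm of (V2) with $\gamma=0$, and let $\nu=\frac\lambda2+\mu$. Then geodesics exist, but none has a regular flow.
\item[(b)] In case (V1) with $m=1$ and $\nu=\gamma$, there is no geodesic.
\end{itemize}
\end{proposition}
\begin{proof}
In case (a), integration by parts gives $\|v\|_V^2=\int_D\nu(\div v)^2+\frac\mu4|Dv-Dv^T|^2\d x$.

Let $f(s)=\sin^2(\pi s/2\kappa)$ on $[0,\kappa]$, continued by constants. Then $f'=\sqrt{f(1-f)/(\nu\delta)}$. For any path, Lemma \ref{lem:DL}(a) shows that $p(t)=|D|^{-1}\int_Df(u)\d x$ runs from $0$ to $1$, with
\[
\dot p=\frac1{|D|}\int_Df'(u)z+(f(u)-p)\div v\d x .
\]
The mean of $f(1-f)+(f-p)^2$ is $p(1-p)$. By the Cauchy--Schwarz inequality,
\[
\dot p^2\le\frac{p(1-p)}{\nu|D|}\int_D\nu(\div v)^2+\frac1\delta z^2\,1_{\{u\le\kappa\}}\d x .
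\]
Since $\int_0^1(p(1-p))^{-1/2}\d p=\pi$, it follows that
\begin{equation}\label{eq:lower}
\E[u,v,z]\ge\pi^2\nu|D|+\frac1\delta\iint_{\{u>\kappa\}}z^2\d x\d t .
\end{equation}

Now let $p(t)=\sin^2(\pi t/2)$. In a ball $B_R(0)$ put $z=0$ and
\[
(u,v)=\Big(c,\ \frac{\dot p}{d\,p}\,x\Big)\ \text{ if }|x|^d<pR^d,\qquad
(u,v)=\Big(0,\ \frac{\dot p}{d(1-p)}\Big(\frac{R^d}{|x|^d}-1\Big)x\Big)\ \text{ otherwise}.
\]
The field $v$ is continuous, has symmetric gradient, vanishes on $\partial B_R$, and transports the interface. Its divergence is $\dot p/p$ in the core and $-\dot p/(1-p)$ in the shell. Thus $\int_{B_R}(\div v)^2\d x=\pi^2|B_R|$. Covering $D$ up to a null set by disjoint balls, we obtain a path with energy $\pi^2\nu|D|$. It is a geodesic, and by \eqref{eq:lower} every geodesic has $z=0$ a.e.\ on $\{u>\kappa\}$. If a geodesic had a regular flow, Lemma \ref{lem:DL}(b) would give an absolutely continuous function from $0$ to $c$ whose derivative vanishes a.e.\ where it exceeds $\kappa$. This is impossible.

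In case (b), $\|v\|_V^2=\int_D|v|^2+\nu(\div v)^2+\frac\nu2|Dv-Dv^T|^2\d x$. So \eqref{eq:lower} holds with the additional term $\iint|v|^2$ on the right. Coverings by smaller and smaller balls show that the infimum is still $\pi^2\nu|D|$. A geodesic would have $v=0$, whose flow is regular, and the same contradiction arises.
\end{proof}

\section{Time discrete geodesic paths}
In this section $m>\max\{1,\frac d2\}$, so velocity fields are continuous. For $K\ge1$ let $t_k=k/K$. We consider images $u_0=u_A,\ u_1,\dots,u_{K-1}\in L^2(D,\R^n),\ u_K=u_B$, deformations $\phi_1,\dots,\phi_K$ in
\[
\mathcal A=\{\phi\in\Id+V:\ \det D\phi\ne0\text{ a.e.}\},
\]
and the discrete path energy
\[
\EK=K\sum_{k=1}^K\Big(\|\phi_k-\Id\|_V^2+\frac1\delta\|u_k\circ\phi_k-u_{k-1}\|_{L^2(D)}^2\Big).
\]
The condition in $\mathcal A$ serves only to make $u_k\circ\phi_k$ independent of the representative of $u_k$, which it does by the area formula. Deformations may fold, reverse orientation or leave $D$. In case (V3), $\EK$ is the simplified energy of \cite[Section 6]{BER15} up to an additive constant. We call its minimizers \emph{discrete geodesics} and write
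\[
v_k=K(\phi_k-\Id),\qquad z_k=K(u_k\circ\phi_k-u_{k-1}),\qquad\psi_k=\phi_k\circ\dots\circ\phi_1 .
\]

\begin{theorem}[Discrete geodesics do not fold]\label{thm:discrete}
Let $0<\alpha<\min\{1,m-1\}$. There are $K_0$, $C$ and $\sigma>0$, depending only on $V,\delta,M,\alpha$, such that for $K\ge K_0$ a discrete geodesic exists. For every discrete geodesic, the $\phi_k$ are $C^{1,\alpha}$ diffeomorphisms of $\bar D$, and
\[
\|D(\phi_k-\Id)\|_{L^\infty}\le CK^{-\sigma/d},\qquad C^{-1}|x-y|\le|\psi_k(x)-\psi_k(y)|\le C|x-y| .
\]
\end{theorem}
\begin{proof}
Projecting the images onto $\{|p|\le M\}$ does not increase the energy, so we assume $|u_k|\le M$. The linear blend shows $\inf\EK\le4M^2|D|/\delta$. Consider a configuration with $\EK\le\inf\EK+\epsilon^d$, where $0\le\epsilon\le1$.

Call a dyadic radius $r$ \emph{good} if $H_r(v_k,x)\le K/8$ for all $k$ and $x$. We have $\|v_k\|_{L^\infty}\le C\sqrt K$. Hence, once $r_0$ is fixed, all radii $\ge r_0$ are good for large $K$.

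{\em Step 1. Comparison.} Suppose that $\epsilon\le r\le r_0$ and that all radii $\ge r$ are good. Fix a discrete trajectory $X_k=\phi_k(X_{k-1})$ in $\R^d$. Define step functions on $(0,1)$ by their values on $(t_{k-1},t_k)$:
\[
e=\|v_k\|_V,\qquad N_\rho=N_\rho(v_k,X_{k-1}),\qquad\Lambda=\Lambda_k:=\sup_{\rho\ge r/2}H_\rho(v_k,X_{k-1}).
\]
Lemma \ref{lem:potential} gives \eqref{eq:A1}. We prove \eqref{eq:A2} for $r\le\rho\le r_0$.

Since $\rho$ is good, subdividing a segment gives $|\phi_k(x)-\phi_k(y)|\ge\frac78|x-y|-\frac18\rho$. Thus $\phi_k$ maps no point outside $B_{4\rho}(X_{k-1})$ into $B_{3\rho}(X_k)$.

Let $I$ be the set of $k$ for which $(t_{k-1},t_k)$ meets $(s,1-s)$. Put $w_k=P_{X_{k-1},\rho}v_k$ for $k\in I$, and $w_k=0$ otherwise. With $\theta=\theta_s$, define
\[
\chi_k=\chi\big((\cdot-X_k)/\rho\big),\qquad\zeta_k=\theta(t_k)\chi_k,\qquad\tilde u_k=(1-\zeta_k^2)u_k,\qquad\tilde\phi_k=\phi_k-\tau w_k/K .
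\]
For a.e.\ $x$, the determinant $\det D\tilde\phi_k(x)$ is a polynomial in $\tau$ that does not vanish at $\tau=0$. By Fubini's theorem we can choose $\tau\in[\frac12,1]$ with $\tilde\phi_k\in\mathcal A$ for all $k$. Then $\|v_k-\tau w_k\|_V^2\le\|v_k\|_V^2-\frac34\|w_k\|_V^2$.

Set $\underline\theta_k=\min\{\theta(t_{k-1}),\theta(t_k)\}$ and $\vartheta_k=\int_{t_{k-1}}^{t_k}|\dot\theta|\d t$. Outside $B_{4\rho}(X_{k-1})$, both $\chi_k\circ\tilde\phi_k$ and $\chi_{k-1}$ vanish. Inside this ball,
\[
|\chi_k\circ\tilde\phi_k-\chi_{k-1}|\le\frac{|v_k-\tau w_k-v_k(X_{k-1})|}{K\rho}\le\frac{4\Lambda_k}K+\frac{|w_k|}{K\rho}=:q_k .
\]
We claim that
\begin{equation}\label{eq:mismatch}
|\tilde u_k\circ\tilde\phi_k-\tilde u_{k-1}|^2\le|u_k\circ\phi_k-u_{k-1}|^2+16M^2(\vartheta_k+\underline\theta_kq_k)^2\,1_{B_{4\rho}(X_{k-1})} .
\end{equation}
First let $k\notin I$ or $x\notin B_\rho(X_{k-1})$, so that $\tilde\phi_k(x)=\phi_k(x)$. For $\xi,\xi'\in[0,1]$ and $|U|,|U'|\le M$ we have
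\[
|(1-\xi^2)U-(1-\xi'^2)U'|^2\le|U-U'|^2+4M^2(\xi-\xi')^2 .
\]
Indeed, if $\xi\ge\xi'$, the vector on the left is $(1-\xi^2)(U-U')-(\xi^2-\xi'^2)U'$, and convexity with weights $1-\xi^2$ and $\xi^2$ applies. Taking $\xi=\zeta_k\circ\phi_k$ and $\xi'=\zeta_{k-1}$ gives \eqref{eq:mismatch}. Next let $k\in I$ and $x\in B_\rho(X_{k-1})$. Then $\chi_{k-1}(x)=1$ and $1-\underline\theta_k\le\vartheta_k$. So both $1-\zeta_{k-1}$ and $1-\zeta_k\circ\tilde\phi_k$ are at most $\vartheta_k+\underline\theta_kq_k$. Since $|\tilde u_j|\le2M(1-\zeta_j)$ for all $j$, \eqref{eq:mismatch} follows again.

The end images are unchanged. Comparing energies and using \eqref{eq:poincare}, we obtain
\[
\frac3{4K}\sum_k\|w_k\|_V^2\le\epsilon^d+C\rho^d\Big(K\sum_k\vartheta_k^2+\frac1K\sum_k\underline\theta_k^2\Lambda_k^2\Big)+\frac{C\rho^{2m-2}}K\sum_k\|w_k\|_V^2 .
\]
For small $r_0$ the last term is absorbed. Furthermore $\epsilon\le\rho$ and $K\sum_k\vartheta_k^2\le4/s$, and $\underline\theta_k>0$ implies $(t_{k-1},t_k)\subset(\frac s2,1-\frac s2)$. This proves \eqref{eq:A2}.

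{\em Step 2. Induction on scales.} Fix $r_0$ so that Step 1 and Lemma \ref{lem:absorb} apply, and let $C$ depend on it. Then $\|\Lambda\|_\beta\le C$. The weight has integral at least $K^{-1-\beta}/2$ over each time step. Hence
\begin{equation}\label{eq:Lambdak}
\frac1K\sum_k\Lambda_k\le C,\qquad\max_k\Lambda_k\le CK^{(1+\beta)/2}=CK^{1-\sigma/d}.
\end{equation}
The last bound is at most $K/8$ for $K\ge K_0$. Each $\phi_k$ is continuous and at bounded distance from the identity, so it is surjective by Brouwer's theorem. Thus every point occurs as $X_{k-1}$ on some trajectory, and $r/2$ is good. By induction, all dyadic radii $\ge\epsilon$ are good.

{\em Step 3. Estimates for minimizers.} For $\epsilon=0$ we can let $r\to0$. Then \eqref{eq:Lambdak} holds for $\Lambda_k=\sup_\rho H_\rho(v_k,X_{k-1})$, and
\[
|v_k(y)-v_k(X_{k-1})|\le2\Lambda_k|y-X_{k-1}|\qquad\text{for all }y .
\]
This gives the bound on $D(\phi_k-\Id)$ and shows that $\phi_k$ is a bi-Lipschitz homeomorphism of $\bar D$. In step $k$, distances to the trajectory change by a factor between $1-2\Lambda_k/K$ and $1+2\Lambda_k/K$, where $2\Lambda_k/K\le\frac14$. Multiplying these factors gives the bounds on $\psi_k$. Lemma \ref{lem:absorb} also yields $N_\rho(v_k,x)\le C_K\rho^{-\sigma}$ for all $x$. By \eqref{eq:osc} and Campanato's criterion, $v_k\in C^{1,\alpha}(\bar D)$.

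{\em Step 4. Existence.} Take a minimizing sequence. We may assume that $u_k^i\rightharpoonup u_k$ weakly-$*$ in $L^\infty$, and that $v_k^i\to v_k$ weakly in $V$, strongly in $H^1$ and uniformly. By Step 2, all radii are good for the limit. So $\phi_k-\Id$ is $\frac14$-Lipschitz and $\phi_k\in\mathcal A$.

By lower semicontinuity, it remains to show $u_k^i\circ\phi_k^i\rightharpoonup u_k\circ\phi_k$. Apply Lipschitz truncation \cite[Section 6.6.3]{EG92} to $\phi_k^i-\phi_k$ at the level $\|\phi_k^i-\phi_k\|_{H^1}^{1/2}$. This gives maps $\hat\phi^i\to\phi_k$ in $W^{1,\infty}$ that agree with $\phi_k^i$ outside sets of vanishing measure. They are uniformly bi-Lipschitz for large $i$. For $\eta\in L^\infty(D)$,
\[
\int\eta\;u_k^i\circ\hat\phi^i\d x=\int u_k^i\;\Big(\frac\eta{\det D\hat\phi^i}\Big)\circ(\hat\phi^i)^{-1}\d x .
\]
The last factor converges in $L^1$ to $(\eta/\det D\phi_k)\circ\phi_k^{-1}$, as one sees by approximating $\eta/\det D\phi_k$ by continuous functions. Since the $u^i_k$ are uniformly bounded, the claim follows.
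\end{proof}

With these bounds, convergence follows along the lines of \cite{BER15}. Given a discrete geodesic, let $(u^K,v^K,z^K,\psi^K)$ equal $(u_{k-1},v_k,z_k,\psi_{k-1})$ on $[t_{k-1},t_k)$, with $\psi_0=\Id$.

\begin{theorem}[Convergence of discrete geodesics]\label{thm:conv}
As $K\to\infty$, $\min\EK\to\min\E$. Every sequence of discrete geodesics has a subsequence for which $u^K\rightharpoonup u$ and $z^K\to z$ in $L^2$, $v^K\to v$ in $L^2((0,1),V)$, and $\psi^K\to\psi$ uniformly. Here $(u,v,z)$ is a geodesic and $\psi$ is its flow.
\end{theorem}
\begin{proof}
{\it The liminf estimate.} For fixed diffeomorphisms, the energy is strictly convex in the images. So a discrete geodesic equals its projection and satisfies $|u_k|\le M$. For smooth $\eta(x)$ we have
\begin{align*}
\int_Du_k\eta\d x&=\int_D(u_{k-1}+z_k/K)\,(\eta\circ\phi_k)\det D\phi_k\d x,\\
(\eta\circ\phi_k)\det D\phi_k&=\eta+K^{-1}\div(\eta v_k)+O\big(K^{-2}(|v_k|^2+|Dv_k|^2)\big),
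\end{align*}
where the expansion uses that $D\phi_k$ is bounded. Therefore
\[
\int_D(u_k-u_{k-1})\eta\d x=\frac1K\int_Dz_k\eta+u_{k-1}\div(\eta v_k)\d x+O\big(K^{-2}(\|v_k\|_V^2+\|z_k\|_{L^2}^2)\big).
\]
The errors sum to $O(1/K)$. Summation by parts shows that $(u^K,v^K,z^K)$ satisfies \eqref{eq:weak} up to an error that tends to zero. Moreover, $|\int_D(u^K(t)-u^K(t'))\eta\d x|\le C_\eta(|t-t'|+1/K)^{1/2}$. The argument of Proposition \ref{prop:exist} now gives a weak limit that is a path, with $\E[u,v,z]\le\liminf\min\EK$.

{\it The limsup estimate.} Take a geodesic, which is bounded by \eqref{eq:rep}, and let $0<\epsilon<1$. Mollify its image in space using Lemma \ref{lem:DL}, then in time, and approximate its velocity in $L^2((0,1),V)$ by smooth fields. This gives a smooth path $(\hat u,\hat v,\hat z)$ of energy at most $\min\E+\epsilon$, whose end points are within $\epsilon$ of $u_A$ and $u_B$ in $L^2$. For $u_k=\hat u(t_k)$ and $\phi_k=\Id+\hat v(t_k)/K$, Taylor's formula shows that the discrete energies converge to the energy of this path. We correct each end point by a linear blend with $\phi_k=\Id$, using a fraction of about $\epsilon$ of the time steps. This adds $O(\epsilon)$ to the energy. Hence $\limsup\min\EK\le\min\E$.

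The weak limit is thus a geodesic and the energies converge, which makes the convergence of $v^K$ and $z^K$ strong. By Theorem \ref{thm:discrete} and the Arzel\`a--Ascoli theorem, $\psi^K$ converges uniformly along a subsequence. Since $v^K\to v$ in $L^2((0,1),C^0)$, the limit solves $\dot X=v(t,X)$. It equals $\psi$ by the uniqueness in Theorem \ref{thm:main}.
\end{proof}

\section{Conclusions and outlook}
For metamorphosis between bounded images, the diffeomorphism property is a consequence of optimality. It holds for every order $m>1$ in every dimension, and it fails at $m=1$. In dimensions two and three, a quadratic second order regularizer without determinant barrier already gives invertible deformations and a convergent time discretization.

Our results concern global minimizers of models that are continuous in space. The following questions are not settled here.
\begin{itemize}
\item[-] For rough images we bound $Dv$ along every trajectory. We have not shown that $\int_0^1\|Dv\|_{L^\infty}\d t$ is finite.
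\item[-] The constants degenerate as $\delta\to0$, and the proof needs intensity variation at intermediate times. It does not cover the pure flow of diffeomorphisms model.
\item[-] For images in $L^p$, the cost of erasing suggests the threshold $m>1+\frac dp$. This would link the classical condition ($p=2$) with ours ($p=\infty$).
\item[-] Theorem \ref{thm:discrete} remains open for $1<m\le\frac d2$ and for finite element discretizations.
\end{itemize}

\end{document}
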